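\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Conversion and least width of positons]{Conversion, irreversibility and least width of positons of the inhomogeneous Hirota--Maxwell--Bloch equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pulses that the inhomogeneous Hirota--Maxwell--Bloch (IH-MB) equations can produce from a given $N$-soliton or positon in an absorbing fibre. The answer is a Hankel matrix criterion, which also gives the least amount of doping and an optimal fibre with at most $N$ layers. Dispersion management can restore a positon of order two, but never one of order $N\ge3$. After a doping of effective depth $D$, the least width of such a positon, in natural units, is $(N-\frac32)\log D+O(1)$ for odd $N$ and $(N-2)\log D+\log\log D+O(1)$ for even $N$, uniformly in the doping profile.
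\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A fibre doped with two-level atoms can carry a pulse without loss through two mechanisms at once. Dispersion balances the Kerr nonlinearity \cite{HT}, and the atoms give back the energy that they take from the front of the pulse \cite{MH}. When third-order dispersion and self-steepening are included, the model is the integrable Hirota--Maxwell--Bloch (H-MB) system \cite{PN}. Its $n$-fold Darboux transformation was given in \cite{LHP}, and a two-component version in \cite{YLLC}.

If $N$ eigenvalues of a multi-soliton coincide, one obtains a positon of order $N$, also called a multiple-pole soliton. In a homogeneous fibre it breaks into $N$ solitons which separate logarithmically. This was proved for all orders by Schiebold \cite{Sch} for the nonlinear Schr\"odinger (NLS) equation, and by Zhang and Ling \cite{ZL} for the Hirota equation. S.~Li \cite{Li} studied soliton groups and high-order solitons of the Maxwell--Bloch equations. Koch and Tataru \cite{KT} described the manifold of multi-solitons with arbitrary multiplicities, and moved along it by the first $2N$ flows of the NLS hierarchy.

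Fibres with variable coefficients have been studied as a means of controlling solitons \cite{MPMU}. Li and He \cite{LH} constructed the one-fold and two-fold Darboux transformations of the IH-MB equations. They obtained the second-order positon and showed, by plotting examples, that its shape depends on the coefficients. Zhou and Chen \cite{ZC} found high-order solitons of a variable-coefficient Hirota equation that can be mapped to constant coefficients. Design questions have also been raised for the NLS equation, where the input is varied and the fibre is fixed. Span et al.\ \cite{SABB} optimized the duration and bandwidth of multi-solitons numerically, and Deng et al.\ \cite{DGNZ} determined which patterns of collisions can be realized. To our knowledge, it has not been determined which outputs the IH-MB equations can produce as the fibre itself is varied.

The purpose of this paper is to answer that question for every order, all multiplicities and all smooth coefficients of an absorbing fibre. There are three main results.
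\begin{enumerate}
\item A necessary and sufficient condition for converting one pulse into another, with the least doping needed (Theorem \ref{thm:fixed}).
\item A dichotomy for fibres with adjustable dispersion: either every conversion is possible, or an explicit functional of the pulse is monotone (Theorem \ref{thm:dich}). Positons are of the second kind exactly when $N\ge3$.
\item The least width that dispersion management can achieve for a positon, up to a bounded error (Theorem \ref{thm:width}). Its growth rate is less than half of that in \cite{Sch,ZL}, and it depends on the parity of $N$.
\end{enumerate}
The tools are classical. The matrix form of the Darboux transformation follows \cite{Sak,ADM}. That a resonant medium acts on norming constants through a Cauchy transform goes back to Ablowitz, Kaup and Newell \cite{AKN}. We combine this fact with the truncated moment problem \cite{Akh,CF}, a form of Nevanlinna--Pick interpolation. Zeros of special polynomials were used to analyse solutions with large parameters in \cite{YY}.

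Section 2 recalls the Lax pair, and Section 3 gives the $N$-fold Darboux transformation. In Section 4 it is rewritten in terms of moments. Sections 5 and 6 treat general multi-solitons and positons respectively, and Section 7 discusses what remains open. The Appendix proves that the output is unique.

\section{Lax representation of the IH-MB system}

The system studied in \cite{LH} is
\begin{align*}
E_z&=-(a_1E_t+a_2E+ia_3E_{tt}+a_4E_{ttt}+a_5|E|^2E_t+ia_6|E|^2E+a_7p),\\
p_t&=2b_1E\eta-2ib_2\omega p,\qquad \eta_t=-b_1(Ep^*+E^*p),
\end{align*}
with $a_2=b_1'/b_1$, $a_5=6a_4b_1^2$ and $a_6=2a_3b_1^2$. The coefficients are smooth real functions of $z\in[0,L]$, with $b_1\neq0$ everywhere, and $\omega\ne0$ is a real constant. We write $*$ for the complex conjugate and $\dagger$ for the adjoint. With
\[
q=b_1E,\qquad \rho=\tfrac12b_1a_7,\qquad \nu=\omega b_2,
\]
the system becomes
\begin{equation}\label{sys}
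\begin{aligned}
q_z&=-a_1q_t-ia_3(q_{tt}+2|q|^2q)-a_4(q_{ttt}+6|q|^2q_t)-2\rho p,\\
p_t&=2q\eta-2i\nu p,\qquad \eta_t=-(qp^*+q^*p).
\end{aligned}
\end{equation}
As for the solitons of \cite{LH}, we require $(p,\eta)\to(0,1)$ as $t\to-\infty$. Then $|p|^2+\eta^2=1$, and decaying solutions satisfy
\[
\frac{d}{dz}\int|q|^2dt=2\rho\,(\eta|_{t=+\infty}-1).
\]
The medium is therefore absorbing where $\rho>0$ and amplifying where $\rho<0$.

We call $(a_1,a_3,a_4)$ the \emph{dispersion} and $(\rho,\nu)$ the \emph{doping}. The doping is \emph{passive} if $\rho\ge0$, and its \emph{optical depth} is $d=\int_0^L\rho\,dz$. It has $k$ \emph{layers} if $\rho$ is supported in $k$ disjoint intervals, on each of which $\nu$ is constant.

The linear problem is $\Phi_t=U\Phi$, $\Phi_z=V\Phi$, where
\[
U=\la\sigma_3+Q,\qquad V=-a_1V^{(1)}-2ia_3V^{(2)}-4a_4V^{(3)}-\frac{\rho R}{\la+i\nu}.
\]
Here $\sigma_3=\diag(1,-1)$, $V^{(k)}=\sum_{j=0}^k\la^{k-j}R_j$, $R_0=\sigma_3$, $R_1=Q$, and
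\begin{gather*}
Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},\quad
R=\begin{pmatrix}\eta&-p\\-p^*&-\eta\end{pmatrix},\quad
R_2=\frac12\begin{pmatrix}|q|^2&q_t\\q_t^*&-|q|^2\end{pmatrix},\\
R_3=\frac14\begin{pmatrix}q^*q_t-qq_t^*&q_{tt}+2|q|^2q\\-q_{tt}^*-2|q|^2q^*&qq_t^*-q^*q_t\end{pmatrix}.
\end{gather*}
The equation $U_z-V_t+[U,V]=0$ is equivalent to \eqref{sys}. The $R_j$ are the first coefficients of the unique traceless series $\mathcal R=\sigma_3+\sum_{j\ge1}R_j\la^{-j}$ with $\mathcal R_t=[U,\mathcal R]$ and $\mathcal R^2=I$. Indeed, the first equation fixes the off-diagonal part of each coefficient recursively, and the second fixes the diagonal part.

For the seed $q=p=0$, $\eta=1$, a fundamental solution is $e^{\theta\sigma_3}$, where
\begin{equation}\label{Omega}
\theta=\la t+\Omega(\la,z),\qquad
\Omega=-\int_0^z\Big(a_1\la+2ia_3\la^2+4a_4\la^3+\frac{\rho}{\la+i\nu}\Big)dz'.
\end{equation}

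\section{$N$-fold Darboux transformation for the IH-MB equations}

The formula in this section is of a known type \cite{Sak,ADM}. We derive it in the normalization needed later.

Fix eigenvalues $\la_j=\alpha_j+i\beta_j$, $1\le j\le N$, with $\alpha_j>0$ and with repetitions allowed. Put
\[
\chi(\la)=\prod_j(\la-\la_j),\qquad \tilde\chi(\la)=\prod_j(\la+\la_j^*),\qquad \A=\C[\la]/(\chi).
\]
A function holomorphic near the eigenvalues defines an element of $\A$ through its Taylor coefficients. This element is invertible if the function does not vanish at any $\la_j$.

Let $\psi$ be the column with entries $\psi_j=\sqrt{2\alpha_j}$. Let $A$ be the lower triangular matrix with $A_{jj}=\la_j$ and $A_{jk}=\psi_j\psi_k$ for $j>k$. Then
\begin{equation}\label{Lyap}
A+A^\dagger=\psi\psi^\dagger .
\end{equation}
By \eqref{Lyap}, no eigenvector of $A$ is orthogonal to $\psi$, so $\psi$ is cyclic for $A^\dagger$. Consequently $\psi^\dagger f(A)=0$ if and only if $f=0$ in $\A$.

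For an invertible $g\in\A$ define
\begin{gather*}
G=g(A)e^{2\theta(A)},\qquad M=I+G^\dagger G,\qquad Y=\begin{pmatrix}\psi^\dagger G\\ \psi^\dagger\end{pmatrix},\\
T(\la)=I-YM^{-1}(\la+A^\dagger)^{-1}Y^\dagger=I+T_1\la^{-1}+\cdots .
\end{gather*}

\begin{theorem}\label{thm:DT}
The formulas
\begin{equation}\label{sol}
q=2\psi^\dagger GM^{-1}\psi,\qquad R=T(-i\nu)\sigma_3T(-i\nu)^{-1}
\end{equation}
define a smooth solution of \eqref{sys} on $\R\times[0,L]$. The functions $q,p,\eta-1$ and their derivatives decay exponentially as $|t|\to\infty$, uniformly in $z$, and
\begin{equation}\label{energy}
\int_{-\infty}^t|q|^2\,dt'=\partial_t\log\det M=2\psi^\dagger GM^{-1}G^\dagger\psi .
\end{equation}
The pulse $q_g:=q(\cdot,0)$ determines $g$, and
\begin{equation}\label{flow}
q(\cdot,z)=q_{\,g\exp(2\Omega(\cdot,z))}.
\end{equation}
\end{theorem}

\begin{proof}
We have $M\ge I$. Since $G$ commutes with $A$, \eqref{Lyap} gives $A^\dagger M+MA=Y^\dagger Y$. Hence
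\begin{equation}\label{X}
X(\la):=T(\la)Y(\la-A)^{-1}=YM^{-1}(\la+A^\dagger)^{-1}M
\end{equation}
is holomorphic for $\re\la>0$. It follows that
\[
T(\la)^{-1}=I+Y(\la-A)^{-1}M^{-1}Y^\dagger=T(-\la^*)^\dagger ,
\]
and the identity $\det(I-BC)=\det(I-CB)$ gives $\det T=\chi/\tilde\chi$.

Let $\partial$ be $\partial_t$ or $\partial_z$, and put $f=\partial\theta$. Then $\partial Y=(\sigma_3+I)Yf(A)$, so
\[
(\partial T+fT\sigma_3)Y(\la-A)^{-1}=\partial X-Xf(A)+T\sigma_3Y\big(f(\la)-f(A)\big)(\la-A)^{-1}.
\]
The right side is holomorphic for $\re\la>0$, and hence so is $K=(\partial T+fT\sigma_3)T^{-1}$. Since $f(-\la^*)^*=-f(\la)$, we have $K(-\la^*)^\dagger=-K(\la)$. The rational matrix $K$ thus has poles only at the poles of $f$, and it equals the sum of its principal parts there, including the polynomial part at infinity.

For $\partial=\partial_t$ this gives $K=\la\sigma_3+[T_1,\sigma_3]$. As $T_1=-YM^{-1}Y^\dagger$ is Hermitian, $K=U$ with $q$ as in \eqref{sol}. Therefore $T\sigma_3T^{-1}$ is the series $\mathcal R$ of Section 2. For $\partial=\partial_z$ we then obtain $K=V$ with $R$ as in \eqref{sol}. This $R$ is Hermitian and traceless because $T(-i\nu)$ is unitary. Thus $Te^{\theta\sigma_3}$ solves the linear problem, and \eqref{sys} holds.

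As $t\to-\infty$, $G$ decays exponentially and $T\to\diag(1,\chi/\tilde\chi)$. Replacing $(Y,M)$ by $(YG^{-1},(G^{-1})^\dagger MG^{-1})$ does not change $T$. Hence $T\to\diag(\chi/\tilde\chi,1)$ exponentially as $t\to+\infty$, and the decay follows.

By \eqref{Lyap}, $M_t=2G^\dagger\psi\psi^\dagger G$, so $\partial_t\log\det M=-2(T_1)_{11}$. The coefficient of $\la^{-1}$ in $T_t=UT-\la T\sigma_3$ gives $\partial_t(T_1)_{11}=-|q|^2/2$. This proves \eqref{energy}. Formula \eqref{flow} is immediate from the definition of $G$.

Finally, let $q_{g_0}=q_{g_1}$, and let $T^{(0)},T^{(1)}$ be the corresponding matrices at $z=0$. For imaginary $\la$ we have $(T^{(0)})^{-1}T^{(1)}=e^{\la t\sigma_3}Ce^{-\la t\sigma_3}$ with $C$ independent of $t$. The left side tends to $I$ as $t\to-\infty$, so $T^{(0)}=T^{(1)}=:T$. Choose $t$ so negative that $T_{11}(\la_j)\ne0$ for all $j$. Subtracting the two identities \eqref{X} shows that $\psi^\dagger(g_0-g_1)(A)e^{2tA}(\la-A)^{-1}$ has no poles. It therefore vanishes, and $g_0=g_1$.
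\end{proof}

For $N=1,2$ we recover the solitons and the positon of \cite{LH}. We call $q_g$ a \emph{positon of order $N$} when $\chi=(\la-\la_0)^N$. Note that
\begin{equation}\label{sym}
q_{e^{i\phi}g}=e^{i\phi}q_g,\qquad q_{g\exp(-2\la t_0)}(t)=q_g(t-t_0).
\end{equation}

The next statement, proved in the Appendix, shows that \eqref{flow} is the only output. Our impossibility results therefore concern the equations themselves, and not only one family of their solutions.

\begin{proposition}\label{prop:uniq}
For a passive doping, \eqref{sol} is the only solution of \eqref{sys} with $q(\cdot,0)=q_g$, with $q\in C([0,L];H^4(\R))\cap C^1([0,L];H^1(\R))$, and with $(p,\eta)\to(0,1)$ as $t\to-\infty$ for every $z$.
\end{proposition}

\section{Moment representation of the Darboux transformation}

We now choose coordinates on $\A$ in which the sign condition $\rho\ge0$ becomes transparent. Let
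\[
\Delta(\nu)=\prod_{j=1}^N\big(\alpha_j^2+(\beta_j+\nu)^2\big)=\sum_{k=0}^{2N}\Delta_k\nu^k .
\]
Then $\Delta_{2N}=1$ and $\Delta(i\la)=(-1)^N\chi(\la)\tilde\chi(\la)$. For $f\in\A$ put
\begin{equation}\label{sk}
s_k(f)=2\re\sum\Res\frac{(i\la)^kf(\la)}{\Delta(i\la)},\qquad 0\le k\le2N-1,
\end{equation}
where the sum runs over the distinct eigenvalues. Also put $e_m(\la)=i(i\la)^m$, so that
\[
e_0=i,\qquad e_1=-\la,\qquad e_2=-i\la^2,\qquad e_3=\la^3 .
\]
Let $\E$ be the real span of these four polynomials.

\begin{lemma}\label{lem:s}
For real $\nu$,
\[
s_k\Big(\frac{-1}{\la+i\nu}\Big)=\frac{\nu^k}{\Delta(\nu)},\qquad
s_k(e_m)=\begin{cases}0,&k+m<2N-1,\\1,&k+m=2N-1.\end{cases}
\]
The map $s=(s_0,\dots,s_{2N-1}):\A\to\R^{2N}$ is a real-linear isomorphism. It maps $\E$ onto $\R^{2N}$ if $N\le2$, and onto $\{s_0=\dots=s_{2N-5}=0\}$ if $N\ge3$.
\end{lemma}

\begin{proof}
Both kinds of function satisfy $f(-\la^*)^*=-f(\la)$. The residues in \eqref{sk} at $\la_j$ and at $-\la_j^*$ are therefore complex conjugates, and $s_k(f)$ is the sum of the residues at all zeros of $\Delta(i\la)$.

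For $f=-1/(\la+i\nu)$ the function in \eqref{sk} is $O(\la^{-2})$, and its only other residue is $-\nu^k/\Delta(\nu)$. For $f=e_m$ the sum of the residues is the coefficient of $\la^{-1}$ at infinity. This gives the two formulas. The matrix $(s_k(e_m))_{0\le k,m<2N}$ is triangular with ones on its antidiagonal, and $\dim_\R\A=2N$. The other claims follow.
\end{proof}

Let $P=\int_0^L(a_1e_1+2a_3e_2-4a_4e_3)\,dz$ be the polynomial part of $\Omega(\cdot,L)$. As the dispersion varies, $P$ runs through the real span of $e_1,e_2,e_3$. Let $\mu$ be the image of the measure $\rho(z)\,dz/\Delta(\nu(z))$ under the map $z\mapsto\nu(z)$. Lemma \ref{lem:s} and \eqref{Omega} give
\begin{equation}\label{mom}
s_k\big(\Omega(\cdot,L)-P\big)=\int\nu^k\,d\mu\quad(0\le k<2N),\qquad d=\int\Delta\,d\mu .
\end{equation}
For a passive doping, $\mu$ is positive and compactly supported. Conversely, every positive measure with $k$ atoms arises from a smooth passive doping with $k$ layers: take for $\rho$ a sum of $k$ disjoint bumps of suitable masses.

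Given real numbers $s_0,\dots,s_{2n-1}$, put
\[
H_n=(s_{j+k})_{j,k=0}^{n-1},\qquad v_n=(s_n,\dots,s_{2n-1})^T .
\]
We call the sequence \emph{admissible} if $H_n\ge0$ and $v_n$ lies in the range of $H_n$. The next lemma is classical \cite{Akh,CF}. We include its proof because we need the extremal measure. Here $H_n^+$ denotes the Moore--Penrose inverse.

\begin{lemma}\label{lem:ham}
The sequence is the moment sequence of a compactly supported positive measure $\mu$ if and only if it is admissible. Every such measure has at least $\rank H_n$ points in its support and satisfies $\int\nu^{2n}d\mu\ge v_n^TH_n^+v_n$. Equality holds for exactly one measure, which has $\rank H_n$ atoms.
\end{lemma}

\begin{proof}
If $\mu$ exists, then $H_n$ is the Gram matrix of $1,\dots,\nu^{n-1}$ in $L^2(\mu)$, and $v_n$ lists their products with $\nu^n$. This gives admissibility and the bound on the support. Put $c=H_n^+v_n$ and $\Pi(\nu)=\nu^n-\sum_{k<n}c_k\nu^k$. Orthogonal projection gives
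\[
\int\nu^{2n}d\mu=v_n^TH_n^+v_n+\int\Pi^2d\mu .
\]
Equality thus means that $\mu$ is carried by the zeros of $\Pi$. By Vandermonde's determinant there is at most one such measure.

Conversely, let the sequence be admissible, and define $\Pi$ in the same way. Let $\mathcal L$ be the linear functional with $\mathcal L(\nu^k)=s_k$. On polynomials of degree less than $n$, put $\langle u,u'\rangle=\mathcal L(uu')$, and let $\mathcal X$ be multiplication by $\nu$ modulo $\Pi$. Since $H_nc=v_n$, we have $\langle\mathcal Xu,u'\rangle=\mathcal L(\nu uu')$. So $\mathcal X$ induces a symmetric operator on the quotient by the null vectors. This quotient has dimension $\rank H_n$ and cyclic vector $1$. The spectral measure of $1$ has $\rank H_n$ atoms, all at zeros of $\Pi$. Its zeroth moment is $s_0$, and its other moments are $\langle\mathcal X\nu^j,\nu^k\rangle=s_{j+k+1}$ for $0\le j,k<n$.
\end{proof}

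\section{Conversion of soliton solutions of the IH-MB equations}

Let $g_0,g_1\in\A$ be invertible. A fibre \emph{converts} $q_{g_0}$ into $q_{g_1}$ if the solution with input $q_{g_0}$ has $q(\cdot,L)=q_{g_1}$. Call $f\in\A$ a \emph{branch} if $e^{2f}=g_1/g_0$. The branches form a coset of the lattice $\Lambda\subset\A$ of elements that equal a constant in $\pi i\mathbb Z$ near each eigenvalue. By Theorem \ref{thm:DT}, conversion occurs exactly when $\Omega(\cdot,L)$ is a branch.

We first keep the dispersion fixed and vary only the doping.

\begin{theorem}\label{thm:fixed}
Fix the dispersion. Some passive doping converts $q_{g_0}$ into $q_{g_1}$ if and only if, for some branch $f$, the sequence $s_k=s_k(f-P)$, $0\le k<2N$, is admissible.

For such a branch, the least optical depth of a passive doping with $\Omega(\cdot,L)=f$ is
\begin{equation}\label{depth}
d_f=v_N^TH_N^+v_N+\sum_{k=0}^{2N-1}\Delta_ks_k .
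\end{equation}
It is attained with $\rank H_N\le N$ layers, and fewer layers cannot realize $f$. All dopings that attain \eqref{depth} have the same measure $\mu$.
\end{theorem}

\begin{proof}
The map $s$ is injective. By \eqref{mom}, the equation $\Omega(\cdot,L)=f$ therefore says that $\mu$ has the moments $s_0,\dots,s_{2N-1}$. In that case $d=\int\nu^{2N}d\mu+\sum_{k<2N}\Delta_ks_k$. Apply Lemma \ref{lem:ham} with $n=N$, and realize the extremal measure by layers.
\end{proof}

The proof is constructive. When $H_N>0$, the optimal detunings are the $N$ zeros of $\Pi$, and the masses of the layers solve a Vandermonde system. The sign of $\rho$ is the only obstruction: if amplifying layers are allowed, then \eqref{mom} can be solved for any $f$ with $2N$ prescribed distinct detunings.

Now let the dispersion vary as well, and disregard a constant phase of the output. By \eqref{sym}, the condition for conversion becomes
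\[
\Omega(\cdot,L)-P\in f+\E\quad\text{for some branch }f .
\]
Lemmas \ref{lem:s} and \ref{lem:ham} give the following.

\begin{corollary}\label{cor:managed}
If $N\le2$, then for every doping there is a dispersion that converts $q_{g_0}$ into $q_{g_1}$ up to a constant phase.

If $N\ge3$, some dispersion and passive doping do so if and only if $s_0(f),\dots,s_{2N-5}(f)$ is admissible for some branch $f$. In that case $N-2$ layers suffice.
\end{corollary}

The freedom in the branch may or may not remove this obstruction. The next theorem decides which.

\begin{theorem}\label{thm:dich}
Let $N\ge3$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] Every $q_{g_0}$ can be converted into every $q_{g_1}$, up to a constant phase, by some dispersion and passive doping.
\item[(ii)] There is a nonzero polynomial $u(\nu)=\sum u_k\nu^k$ of degree at most $2N-6$, nonnegative on $\R$, such that $u(i\la)/\Delta(i\la)$ has a real residue at every eigenvalue.
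\end{enumerate}
In case {\rm(ii)}, $\mathcal I_u(q_g)=\sum u_ks_k(\frac12\log g)$ does not depend on the choice of logarithm. It is unchanged by phase rotations and time shifts, and for every dispersion
\begin{equation}\label{mono}
\frac{d}{dz}\,\mathcal I_u\big(q(\cdot,z)\big)=\rho\,\frac{u(\nu)}{\Delta(\nu)} .
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal C\subset\R^{2N-4}$ be the set of admissible sequences. By Lemma \ref{lem:ham}, it is the convex cone generated by the vectors $(1,\nu,\dots,\nu^{2N-5})$, so it has interior points. Let $\Gamma$ be the image of $\Lambda$ under $(s_0,\dots,s_{2N-5})$. Every $f\in\A$ is a branch for some pair of pulses. By Corollary \ref{cor:managed}, (i) therefore means that $\mathcal C+\Gamma=\R^{2N-4}$.

A linear form $\sum_{k\le2N-5}u_ks_k$ is nonnegative on $\mathcal C$ exactly when $u\ge0$ on $\R$, which forces $\deg u\le2N-6$. By \eqref{sk}, the form vanishes on $\Gamma$ exactly when the residues in (ii) are real. Hence (ii) excludes (i) and makes $\mathcal I_u$ single-valued. The invariance and \eqref{mono} follow from Lemma \ref{lem:s}, \eqref{flow} and \eqref{sym}.

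If (ii) fails, the convex cone $\mathcal C+\operatorname{span}\Gamma$ lies in no half-space, so it is the whole space. Every point of $\operatorname{span}\Gamma$ is within some fixed distance $c$ of $\Gamma$. The cone $\mathcal C$ contains a closed ball of radius $c$; let $x_0$ be its centre. Given $x$, write $x-x_0=x_1+\gamma+x_2$ with $x_1\in\mathcal C$, $\gamma\in\Gamma$ and $|x_2|\le c$. Then $x=x_1+(x_0+x_2)+\gamma\in\mathcal C+\Gamma$, which proves (i).
\end{proof}

Both cases occur. If all $\beta_j$ equal $\beta$, then $\Delta(i\la)=\prod_j(\alpha_j^2-(\la-i\beta)^2)$, and (ii) holds with $u=1$. For the three eigenvalues $1,1+i,1-i$, the polynomial $u$ would have to be constant. The residue of $1/\Delta(i\la)$ at $1+i$ is $1/(8+24i)$, so (i) holds.

\section{Irreversibility and least width of positon solutions}

From now on $\chi=\ep^N$, where $\ep=\la-\la_0$ and $\la_0=\alpha+i\beta$. Then $\Lambda=\pi i\mathbb Z$, and $s_0,\dots,s_{2N-2}$ do not depend on the branch. With fixed dispersion, $H_N\ge0$ is thus necessary for conversion, and $H_N>0$ is sufficient.

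For example, let $N=2$, the order of the positon in \cite{LH}, and write $f-P=f_0+f_1\ep$. In the basis $\la_0+i\nu$, $\la_0^*-i\nu$ of the linear polynomials, $H_2$ has diagonal entries $-\re f_0/\alpha$ and off-diagonal entries $f_1,f_1^*$. So $|f_1|\le-\re f_0/\alpha$ is necessary, and strict inequality is sufficient. In other words, the delay caused by the atoms bounds the change of shape that they can produce.

For higher orders we may take $u=1$ in Theorem \ref{thm:dich}.

\begin{corollary}\label{cor:irr}
Let the input be a positon of order $N\ge3$, and let $\rho\ge0$ with $\rho\not\equiv0$. Then no dispersion makes the output equal to the input up to a phase and a time shift. Indeed, $\mathcal I_1$ increases by $\int_0^L\rho\,|\la_0+i\nu|^{-2N}dz>0$. For $N\le2$, the effect of any doping can be undone, up to a phase, by the dispersion.
\end{corollary}

For $N=3$ and $\frac12\log g=f_0+f_1\ep+f_2\ep^2$, the functional is
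\[
\mathcal I_1=-\frac{1}{8\alpha^5}\re\big(3f_0-3\alpha f_1+2\alpha^2f_2\big).
\]
Unlike the absorption of radiation studied in \cite{AKN}, this irreversibility involves no loss. By \eqref{energy} the pulse keeps its energy $4N\alpha$, and every atom returns to its initial state.

We now find how much of the broadening can be compensated. Fix $0<\delta<4\alpha$, so that $\delta$ is less than the energy of one soliton. The \emph{width} of a pulse is $W=t_+-t_-$, where
\[
\int_{-\infty}^{t_-}|q|^2dt=\int_{t_+}^{\infty}|q|^2dt=\delta .
\]
The \emph{effective depth} of a passive doping is
\[
D=|F(\la_0)|,\qquad F(\la)=\int_0^L\frac{\rho\,dz}{|\la_0+i\nu|^4(\la+i\nu)} .
\]
It satisfies $\alpha d/\max_z|\la_0+i\nu|^6\le D\le d/\alpha^5$. So $D$ is comparable with the optical depth when the detuning stays in a fixed bounded range.

\begin{theorem}\label{thm:width}
Let the input be a positon $q_g$ of order $N\ge3$. For a passive doping, let $W_{\min}$ be the infimum of the output width over all dispersions. Then, as $D\to\infty$,
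\begin{equation}\label{law}
2\alpha W_{\min}=\begin{cases}(N-\frac32)\log D+O(1),&N\text{ odd},\\[2pt](N-2)\log D+\log\log D+O(1),&N\text{ even}.\end{cases}
\end{equation}
The error, and the value of $D$ beyond which \eqref{law} holds, depend only on $N,\la_0,g,\delta$. They do not depend on $L$ or on the profiles $\rho,\nu$.
\end{theorem}

For comparison, the outermost solitons of a homogeneous NLS or Hirota positon are a distance $(2N-2)\log z/(2\alpha)+O(1)$ apart \cite{Sch,ZL}. For $N=3$ and $N=4$ the coefficients $4$ and $6$ are thus replaced by $3/2$ and $2$, and no dispersion does better.

The proof needs the positions of the two edges of a positon.

\begin{lemma}\label{lem:edge}
Let $G(t)=G(0)e^{2tA}$ be the matrix of a positon at fixed $z$. There are unique $\tau_\pm$ with $\|G(\tau_-)\|=\|G(\tau_+)^{-1}\|=1$, and $|t_\pm-\tau_\pm|\le C(N,\la_0,\delta)$. Moreover,
\begin{align*}
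\|G(t)\|\le c&\quad\text{implies}\quad\tau_-\ge t-C(N,\la_0,c),\\
\|G(t)^{-1}\|\le c&\quad\text{implies}\quad\tau_+\le t+C(N,\la_0,c).
\end{align*}
\end{lemma}

\begin{proof}
For a vector $x\neq0$, the function $\partial_t|Gx|^2=2|\psi^\dagger Gx|^2$ is analytic and not identically zero. Hence $\|G(t)\|$ increases strictly from $0$ to $\infty$. For $s\ge0$,
\[
\|G(t-s)\|\le\kappa(s)\|G(t)\|,\qquad \kappa(s):=\|e^{-2sA}\|\le C(1+s)^{N-1}e^{-2\alpha s}.
\]
This proves the first implication.

By \eqref{energy}, $\ell=\log\det M$ is convex, and $\ell'(t)$ is the energy before time $t$. We have $\ell'(\tau_--s)\le2|\psi|^2\kappa(s)^2\to0$ as $s\to\infty$. Also $\ell(\tau_-)\le N\log2$ and $\ell(\tau_-+s)\ge-2\log\kappa(s)$. Convexity then gives
\[
\ell'(\tau_-+s)\ge\frac{-2\log\kappa(s)-N\log2}{s}\longrightarrow4\alpha>\delta .
\]
Therefore $|t_--\tau_-|\le C$.

The matrix $G(-t)^{-1}$ is also that of a positon. Its function $\ell$ differs from $\ell(-t)$ by an affine function, so its intensity is $|q(-t)|^2$. Applying the preceding argument to it proves the statements about $\tau_+$.
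\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}]
All constants below depend only on $N,\la_0,g,\delta$, and $D$ is large. Put $n=N-1\ge2$.

\emph{Step 1: reduction to one complex parameter.} By Lemma \ref{lem:s} with $N=2$, the map $e\mapsto(e(\la_0),e'(\la_0))$ is an isomorphism from $\E$ to $\C^2$. For real $\nu$,
\[
\frac1{\la+i\nu}-\frac{\ep^2(2\alpha+\ep)^2}{|\la_0+i\nu|^4(\la+i\nu)}\in\E .
\]
Indeed, let $\delta_2(\nu)=|\la_0+i\nu|^4$, a real quartic. The expression equals
\[
\frac{\delta_2(\nu)-\delta_2(i\la)}{i\,\delta_2(\nu)\,(\nu-i\la)},
\]
which is $i$ times a real cubic in $i\la$.

Choose $e_g\in\E$ with $\log g-e_g=O(\ep^2)$. In $\A$ we then have
\begin{gather*}
\log g+2\Omega(\cdot,L)=e+\sum_{k=2}^n\gamma_k\ep^k,\qquad e\in\E,\\
\sum_{k=2}^n\gamma_k\ep^k=\log g-e_g-2\ep^2(2\alpha+\ep)^2F(\la_0+\ep).
\end{gather*}
Since $\rho\ge0$, we have $|F^{(k)}(\la_0)|\le k!\,\alpha^{-k}\re F(\la_0)$ for $k\ge1$. Hence
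\[
|\gamma_2|=8\alpha^2D+O(1),\qquad \gamma_k=O(D).
\]
The $\gamma_k$ do not depend on the dispersion, while $e$ can be any element of $\E$ modulo $\R e_0$. By \eqref{sym}, adding real multiples of $e_0$ and $e_1$ does not change $W$. We may therefore assume that $e(\la_0)=0$, and $y=e'(\la_0)\in\C$ is a free parameter. With $J=A-\la_0I$, the output matrix is
\[
G(t)=e^{2\la_0t}\exp\Big((y+2t)J+\sum_{k=2}^ny_kJ^k\Big),\qquad y_k=\gamma_k+O(|y|).
\]

Define $S_k^\pm$ and $m_\pm$ by
\[
\exp\Big(\pm x\ep\pm\sum_{k=2}^ny_k\ep^k\Big)=\sum_{k\ge0}S_k^\pm(x)\ep^k,\qquad m_\pm(x)=\max_{0\le k\le n}|S_k^\pm(x)| .
\]
The matrices $I,J,\dots,J^n$ are linearly independent and $J^{n+1}=0$. Thus
\begin{equation}\label{norm}
\|G(t)^{\pm1}\|\asymp e^{\pm2\alpha t}m_\pm(y+2t).
\end{equation}

\emph{Step 2: Hermite polynomials.} Define $h_k$ by $e^{\xi\ep+\zeta\ep^2}=\sum h_k(\xi,\zeta)\ep^k$. We use two facts, both for $(\xi,\zeta)\ne(0,0)$.

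(a) \emph{$h_n$ and $h_{n-1}$ do not vanish together.} For $\zeta\ne0$ this follows from $(k+1)h_{k+1}=\xi h_k+2\zeta h_{k-1}$ and $h_0=1$. For $\zeta=0$ it follows from $h_k=\xi^k/k!$.

(b) \emph{$h_n(\xi,\zeta)$ and $h_n(-\xi,-\zeta)$ vanish together only if $n$ is odd and $\xi=0$.} The case $\zeta=0$ is clear. For $\zeta\ne0$, the zeros of $h_n(\cdot,\zeta)$ are $2\sqrt{-\zeta}$ times the zeros of the $n$th Hermite polynomial, which are real. Changing the sign of $\zeta$ turns the line of zeros through a right angle. Finally, $\xi=0$ is a zero only for odd $n$.

Put $r=\max(|y|,\sqrt D)$, and consider only points $x$ with
\begin{equation}\label{range}
|x-y|\le(N/\alpha)\log D .
\end{equation}
Then $x=O(r)$ and $y_k=O(r^2)$. Each monomial of $S_k^\pm$ has weight $k$, where $x$ has weight $1$ and $y_j$ has weight $j$. A monomial containing some $y_j$ with $j\ge3$ is thus $O(r^{k-1})$. So
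\begin{equation}\label{S}
S_k^\pm(x)=h_k(\pm x,\pm y_2)+O(r^{k-1})=r^k\big(h_k(\pm\xi,\pm\zeta)+o(1)\big),
\end{equation}
where $(\xi,\zeta)=(y/r,y_2/r^2)$. Either $|\xi|=1$, or $r=\sqrt D$ and $|\zeta|\ge4\alpha^2$. Hence $(\xi,\zeta)$ lies in a fixed compact set that avoids the origin. By (a),
\begin{equation}\label{m1}
cr^{n-1}\le m_\pm(x)\le Cr^n .
\end{equation}

For odd $n$, the polynomial $h_n(x,y_2)$ is odd in $x$, with linear term $xy_2^{(n-1)/2}/(\frac{n-1}2)!$. There is thus a fixed $\varepsilon_0\in(0,1]$ such that $|h_n(\pm x,\pm y_2)|\asymp|x|D^{(n-1)/2}$ whenever $|y|\le\varepsilon_0\sqrt D$. Together with \eqref{S} and \eqref{m1}, this gives
\begin{equation}\label{m2}
m_\pm(x)\asymp(1+|x|)D^{(n-1)/2}\qquad(n\text{ odd},\ |y|\le\varepsilon_0\sqrt D).
\end{equation}
In all other cases, $n$ is even or $|\xi|\ge\varepsilon_0$. By (b) and compactness, one of the two numbers $|h_n(\pm\xi,\pm\zeta)|$ is then bounded below. With \eqref{m1} we obtain, for any $x,x'$ satisfying \eqref{range},
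\begin{equation}\label{m3}
m_+(x)\,m_-(x')\ge cr^{2n-1}\ge cD^{N-3/2}.
\end{equation}

\emph{Step 3: lower bound.} By Lemma \ref{lem:edge}, $W=w+O(1)$, where $w=\tau_+-\tau_-$. Since $G(0)$ has the eigenvalue $1$, we have $\tau_-\le0\le\tau_+$. If $2\alpha w\ge N\log D$, there is nothing to prove. Otherwise the points $x_\pm=y+2\tau_\pm$ satisfy \eqref{range}, and \eqref{norm} gives
\[
e^{2\alpha w}\asymp m_+(x_-)\,m_-(x_+).
\]
Where \eqref{m3} applies, $2\alpha w\ge(N-\frac32)\log D-C$. This suffices for both parities, and it covers every case with $N$ odd.

In the remaining case $N$ is even and \eqref{m2} applies. Since $x_+-x_-=2w$,
\[
e^{2\alpha w}\ge cD^{N-2}(1+|x_-|)(1+|x_+|)\ge cD^{N-2}(1+2w).
\]
As $N\ge4$, this first gives $w\ge c\log D$. Substituting back gives $2\alpha w\ge(N-2)\log D+\log\log D-C$.

\emph{Step 4: upper bound.} Let $x_0$ be a zero of $h_n(\cdot,\gamma_2)$, with $x_0=0$ if $n$ is odd. Define $t_0$ by $e^{2\alpha t_0}=D^{-(n-1)/2}$, and choose the dispersion so that
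\[
y=x_0-2t_0 .
\]
Then $r\asymp\sqrt D$ and $y_2-\gamma_2=O(r)$. Since $\partial_\zeta h_n=h_{n-2}$, we get $h_n(x_0,y_2)=O(r^{n-1})$. By \eqref{S}, $m_+(x_0)=O(D^{(n-1)/2})$, and so $\|G(t_0)\|\le C$.

Define $t_1$ by
\[
e^{2\alpha t_1}=\begin{cases}D^{n/2},&n\text{ even},\\D^{(n-1)/2}\log D,&n\text{ odd}.\end{cases}
\]
For even $n$, \eqref{m1} gives $\|G(t_1)^{-1}\|\le C$. For odd $n$, both $y$ and $y+2t_1$ are $O(\log D)$, so \eqref{m2} gives the same bound. By Lemma \ref{lem:edge}, $W\le t_1-t_0+C$. This is the upper bound in \eqref{law}.
\end{proof}

\section{Conclusion and Discussions}

An absorbing doped fibre acts on an $N$-soliton or positon through $2N$ moments of a positive measure. Dispersion and a constant phase can alter only the last four of these moments. From this we obtained the exact set of reachable pulses, the fibres of least doping, and the irreversibility of positons of order at least three. We also found the least width of these positons, uniformly over all doping profiles.

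Our results concern pure multi-soliton inputs of fixed order. We have not treated inputs with radiation or on a plane-wave background. The bounded term in \eqref{law}, and its growth with $N$, are also left open.

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:uniq}]
Let $(\tilde q,\tilde p,\tilde\eta)$ be the solution \eqref{sol}, and let $(q,p,\eta)$ be another one. Denote their difference by $(\hat q,\hat p,\hat\eta)$. Choose $\kappa>0$ with $|\tilde q|+|\tilde p|+|\tilde\eta-1|\le Ce^{-\kappa|t|}$. Write $\|\cdot\|$ for the $L^2$ norm in $t$, and put
\begin{gather*}
\varphi=2-\tanh\kappa t,\qquad \mathcal N=\int\big(\varphi|\hat q|^2+|\hat q_t|^2\big)dt\asymp\|\hat q\|_{H^1}^2,\\
j=\tfrac12\big(|\hat p|^2+\hat\eta^2\big),\qquad Z^2=\int je^{-2\kappa|t|}dt .
\end{gather*}

The terms of \eqref{sys} containing $a_1,a_3,a_4$ contribute at most $C\mathcal N$ to $d\mathcal N/dz$. To see this, integrate by parts. The linear terms leave only products of $\hat q$ and $\hat q_t$ with derivatives of $\varphi$. Among the nonlinear terms, the only one with two derivatives on $\hat q$ occurs in
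\[
\re\int\hat q_t^*\,(|q|^2\hat q_t)_t\,dt=\frac12\int(|q|^2)_t|\hat q_t|^2dt .
\]

The remaining contribution is $-4\rho\re\int(\varphi\hat q^*\hat p+\hat q_t^*\hat p_t)\,dt$. Fix $z$ with $\rho(z)>0$. The first equation of \eqref{sys} then gives $\hat p\in H^1$. The other two equations give
\begin{gather*}
\hat p_t=B-2i\nu\hat p,\qquad B=2\hat q\eta+2\tilde q\hat\eta,\qquad \|B\|\le C(\|\hat q\|+Z),\\
j_t=2\tilde\eta\re(\hat q^*\hat p)-2\hat\eta\re(\hat q^*\tilde p)=2\re(\hat q^*\hat p)+O\big(|\hat q|\sqrt j\,e^{-\kappa|t|}\big).
\end{gather*}
We have $j\ge0$, $j(-\infty)=0$ and $-\varphi'\ge\kappa e^{-2\kappa|t|}$. Integrating the last identity with the weights $\varphi$ and $1$ yields
\[
2\re\int\varphi\hat q^*\hat p\,dt\ge\kappa Z^2-C\|\hat q\|Z,\qquad 2\re\int\hat q^*\hat p\,dt\ge-C\|\hat q\|Z .
\]
One more integration by parts gives
\begin{align*}
\re\int\hat q_t^*\hat p_t\,dt&=\re\int(\hat q_t^*+2i\nu\hat q^*)B\,dt+4\nu^2\re\int\hat q^*\hat p\,dt\\
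&\ge-C\big(\mathcal N+\sqrt{\mathcal N}\,Z\big).
\end{align*}
The contribution of the doping is therefore at most
\[
\rho\big(-2\kappa Z^2+C\mathcal N+C\sqrt{\mathcal N}\,Z\big)\le C\mathcal N .
\]

Thus $d\mathcal N/dz\le C\mathcal N$ and $\mathcal N(0)=0$, so $\hat q=0$ by Gronwall's inequality. Then $j_t=0$ and $j(-\infty)=0$, so $\hat p=\hat\eta=0$.
\end{proof}

\end{document}
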